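\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathscr O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\vol}{vol}
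\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}

\title{Hyperbolicity for families with few singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wei and Wu showed that the base of a maximally varying log smooth family of pairs of log general type is of log general type and has no Zariski dense entire curve. We show that singular fibers can be allowed. For $n$-dimensional fibers with isolated singularities, it suffices that the CM divisor minus $(n+1)^{n+1}$ times the discriminant be big. This constant is optimal up to a factor less than $n+1$. For non-isolated singularities we give a criterion involving the $(n+1)$-st power of the Jacobian ideal, and this exponent is optimal.
\end{abstract}
\maketitle

\section{Introduction}

This article concerns the hyperbolicity of the base of a family of pairs when the singular fibers are not removed. We work over $\C$. A \emph{family of pairs} is a surjective projective morphism $f_V\colon (U,D_U)\to V$ such that:
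\begin{itemize}
\item $V$ is smooth and quasi-projective of dimension $d\ge1$, and $U$ is a normal local complete intersection variety (for instance, a smooth one);
\item $D_U=\sum a_iD_i$, with $D_i$ effective Cartier divisors and $a_i\in(0,1]\cap\Q$;
\item the general fiber is smooth and connected of dimension $n\ge1$, and on it the $D_i$ are smooth and cross normally.
\end{itemize}
Fix a smooth projective compactification $Y$ of $V$ whose boundary $E$ has simple normal crossings (snc). Then $V$ is of log general type when $K_Y+E$ is big.

We use two divisor classes on $Y$, defined precisely in Section~\ref{sec:cm}. The \emph{CM divisor} $\kappa$ is the direct image of the $(n+1)$-st power of the relative log canonical class, taken on the relative log canonical model. The \emph{discriminant} $\delta$ counts the points where $f_V$ is not log smooth. If $U$ is smooth and $D_U=0$, its coefficient along a prime divisor is the total Milnor number of a general fiber over that divisor.

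\begin{thmx}\label{thm:A}
Let $f_V$ be a family of pairs whose general fiber is of log general type, of volume $v$. Assume that it has a relative log canonical model, and that it fails to be log smooth at only finitely many points over the generic point of each divisor of $V$. Put
\[
\lambda=\frac{\kappa-(n+1)^{n+1}\delta}{(n+1)\,v}.
\]
\begin{enumerate}
\item If $\lambda$ is big, then $V$ is of log general type, and
\[
\vol(K_Y+E)\ge\Big(\frac{d+1}{n}\Big)^d\vol(\lambda).
\]
\item If $\lambda$ is big, then a proper Zariski closed subset $\Sigma\subset V$ contains the image of every nonconstant holomorphic map $\C\to V$. Every holomorphic map from the punctured disc to $V$ whose image is not in $\Sigma$ extends to a holomorphic map from the disc to $Y$.
\item If $K_Y+E$ is pseudo-effective, then so is $\frac n2(K_Y+E)-\lambda$.
\end{enumerate}
\end{thmx}

Under the hypotheses of the main theorem of Wei and Wu \cite[Theorem A]{WW}, we have $\delta=0$ and $\kappa$ is big (Lemma~\ref{lem:cm}). Their theorem is therefore a special case. The coefficient $n/2$ in (3) is optimal for every $n$ (Example~\ref{ex:legendre}). The constant $(n+1)^{n+1}$ cannot be lowered below $(n+2)^n$ (Example~\ref{ex:ball}).

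Theorem~\ref{thm:A} comes from a criterion which needs neither isolated singularities nor canonical models. It involves the logarithmic Jacobian ideal $J$, which cuts out the locus where the family is not log smooth. The remaining notation is fixed at the end of this introduction.

\begin{thmx}\label{thm:B}
Let $f_V$ be any family of pairs, let $m>0$ be an integer with all $ma_i$ integral, and let
\[
0\ne\cW\subseteq f_*\big(J^{(n+1)m}\cdot\cO_X(mK_f-B)\big)
\]
be a coherent subsheaf. Then statements \textup{(1)--(3)} of Theorem~\ref{thm:A} hold with $\lambda=c_1(\cW)/(m\rk\cW)$.
\end{thmx}

For every $n$, Theorem~\ref{thm:B} becomes false if the exponent $(n+1)m$ is replaced by $cm$ with $c<n+1$ (Example~\ref{ex:product}). The hypotheses of both theorems concern only codimension one points of the base, even for the statement about entire curves.

\subsection*{Previous results and conjectures}
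For smooth families, the log general type property is due to Viehweg--Zuo \cite{VZ02}, Campana--P\u aun \cite{CP} and Popa--Schnell \cite{PS}. Entire curves and punctured discs are treated in \cite{VZ03,PTW,Deng,DLSZ}. The log smooth case \cite{WW} has been developed further by Shentu--Zhao \cite{SZ}, who prove a big Picard theorem, and by Casalaina-Martin--Zhjeqi \cite{CZ}, who allow the base to be a stack. Park \cite{Park} treats equisingular families.

The closest earlier result for degenerating fibers is due to Kov\'acs and Taji \cite{KT}. They show that the base is of log general type if the normalized determinant of $f_*\omega_{X/Y}^m$ stays big after subtracting a fixed multiple of the reduced discriminant. That correction does not decrease when the singularities are mild or the volume is large. In Theorem~\ref{thm:A}, a divisor of one-nodal fibers in a smooth total space is subtracted with coefficient $(n+1)^n/v$.

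For $\delta=0$, statement (3) is an Arakelov inequality. Versions are known for semistable families over curves \cite{LTZ} and for families of pairs \cite{Shentu}. In these, each singular fiber is put into the boundary and so contributes a multiple of $v$. Here it contributes a multiple of its Milnor number. For fibered surfaces such inequalities follow from those of Bogomolov and Miyaoka--Yau, as in Vojta's work \cite{Vojta}. When $n=1$ our constant is Bogomolov's $4$, while Miyaoka--Yau gives $3$. We have not determined the best constant in general, and the following remains open for $n\ge2$.

\begin{conj}
Theorem~\ref{thm:curve} below holds with $(n+2)^n$ in place of $(n+1)^{n+1}$.
\end{conj}

The proof follows the method of Viehweg and Zuo: fiber products, a cyclic cover, and negativity of kernels of Higgs fields. Two steps are added. The first replaces the cotangent sheaf of the total space by a smaller vector bundle in which the cotangent bundle of the base is a subbundle (Lemma~\ref{lem:V}). The second carries estimates for the Hodge metric across codimension two (Proposition~\ref{prop:bounded}).

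\subsection*{Structure}
Section~\ref{sec:app} contains applications and examples. Section~\ref{sec:cm} relates $\kappa$ and $\delta$ to direct images. Section~\ref{sec:prod} constructs the modified cotangent bundle, and Section~\ref{sec:higgs} the Higgs sheaf. The two theorems are proved in Section~\ref{sec:proof}.

\subsection*{Notations and Conventions}
An open set $Y_0\subseteq Y$ is \emph{large} if its complement has codimension at least two. We identify divisor classes on $Y_0$ and on $Y$.

By resolution of singularities and generic smoothness, $f_V$ extends to a projective morphism $f\colon X\to Y_0$ over a large open set $Y_0\supseteq V$, with the following property. Put
\[
B=\sum\overline{D_i}+f^{-1}(E)_{\rm red},\qquad D=\sum a_i\overline{D_i}+f^{-1}(E)_{\rm red}.
\]
Near $f^{-1}(E)$, the variety $X$ is smooth, $B$ is snc, and $f^*\Omega_Y(\log E)$ is a subbundle of $\Omega_X(\log B)$. We shrink $Y_0$ freely among large open sets, and write
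\[
K_f=K_X+D-f^*(K_Y+E),\qquad \omega_f=\cO_X\big(K_X+B-f^*(K_Y+E)\big).
\]

On $U$, the sheaf $\Omega_X(\log B)$ is obtained from the K\"ahler differentials by adjoining symbols $d\log u_i$ with $u_i\,d\log u_i=du_i$, where $u_i$ is a local equation of $D_i$. Put $\Omega_f=\Omega_X(\log B)/f^*\Omega_Y(\log E)$, and let $J$ be its $n$-th Fitting ideal.

Concretely, $J=\cO_X$ near $f^{-1}(E)$. Locally on $U$ we may write
\[
U=\{F_1=\dots=F_e=0\}\subset\mathbb A^{n+e}\times V,
\]
with the $u_i$ among the coordinates $x_j$. Let $\partial_j=x_j\,\partial/\partial x_j$ if $x_j$ is one of the $u_i$, and $\partial_j=\partial/\partial x_j$ otherwise. Then the matrix $(\partial_jF_k)$ presents $\Omega_f$, and its $e\times e$ minors generate $J$.

\section{Some applications}\label{sec:app}

\subsection{A canonical class inequality}

\begin{theorem}\label{thm:curve}
Let $f\colon X\to C$ be a surjective morphism with connected fibers from a smooth projective variety of dimension $n+1\ge2$ to a smooth curve of genus $g$. Assume that the general fiber $F$ is of general type, and that $f$ has finitely many critical points, with total Milnor number $\mu$. Then
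\[
\vol(K_{X/C})\le\binom{n+1}{2}\vol(F)\max(2g-2,0)+(n+1)^{n+1}\mu .
\]
\end{theorem}

\begin{proof}
On the relative canonical model $X_c$, the divisor $K_{X_c/C}$ is nef by \cite{Kaw}. Hence $\deg\kappa=\vol(K_{X/C})$. Also $\deg\delta=\mu$. For $g\ge1$ apply Theorem~\ref{thm:A}(3). For $g=0$, Theorem~\ref{thm:A}(1) gives $\deg\lambda\le0$.
\end{proof}

\begin{coro}
There is $c_n>0$, depending only on $n$, with the following property. If $C=\PP^1$ in Theorem~\ref{thm:curve} and $f$ is not birationally isotrivial, then $\mu\ge c_n\vol(F)$.
\end{coro}

\begin{proof}
Choose $m=m(n)\ge2$ with $H^0(F,mK_F)\ne0$ \cite{HM}. The nef divisor $K_{X_c/C}$ is big by \cite{Kol}. Kawamata--Viehweg vanishing gives
\[
H^1\big(\PP^1,f_*\omega^m_{X/C}\otimes\cO(-2)\big)=0.
\]
So every summand of $f_*\omega_{X/C}^m$ has positive degree, and $K_{X_c/C}-\frac1mF$ is $\Q$-effective. Intersecting with $K_{X_c/C}^n$ gives $\vol(K_{X/C})\ge\vol(F)/m$. Take $c_n=m^{-1}(n+1)^{-n-1}$.
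\end{proof}

Lefschetz pencils of hypersurfaces of large degree show that linear growth in $\vol(F)$ is the right order.

\subsection{Complete families with hypersurface singularities}

\begin{theorem}
Let $U\to V$ be a flat projective morphism to a smooth projective variety. Assume that the fibers are connected of dimension $n\ge1$, with ample canonical bundle and at worst isolated hypersurface singularities, and that the general fiber is smooth. Put
\[
\Lambda=\Supp\delta\ \cup\ \mathbf B_+\big(\kappa-(n+1)^{n+1}\delta\big).
\]
Then every subvariety of $V$ not contained in $\Lambda$ is of general type, and every nonconstant entire curve in $V$ lies in $\Lambda$.
\end{theorem}

\begin{proof}
Let $W$ be a resolution of a positive-dimensional subvariety not contained in $\Lambda$. The base change $U_W$ is a local complete intersection which is smooth in codimension one, so it is normal. The class $\kappa$ commutes with this base change.

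The ideal $J$ is locally generated by $n+1$ elements, and its zero scheme is finite over the base. The generators thus form a regular sequence, before and after base change. It follows that $\delta$ is the divisor of the perfect complex $f_*(\cO_U/J)$, and that it also commutes with the base change.

Hence $\lambda$ is big on $W$, and $W$ is of general type. For an entire curve, apply Theorem~\ref{thm:A}(2) to a resolution of its Zariski closure.
\end{proof}

\subsection{Examples}

\begin{example}
Let $C$ be a curve of genus $g\ge3$ and $c\in C$. Consider the second projection $C\times C\to C$, with $D_U$ the sum of the diagonal and $\{c\}\times C$. Then $\deg\kappa=2g$ and $\deg\delta=1$. So $\lambda$ is big, although the family is not log smooth.
\end{example}

\begin{example}\label{ex:legendre}
Take the universal curve over $M_{0,4}=\PP^1\setminus\{0,1,\infty\}$, and give its four sections $s_i$ the coefficient $\frac12+\epsilon$. On $\overline M_{0,5}$ we have $K_f\equiv\frac12F+\epsilon\sum s_i$, where $F$ is a fiber and $s_i^2=-1$. Thus $v=4\epsilon$ and $\deg\kappa=4\epsilon(1-\epsilon)$. For the $n$-fold fiber product, $\deg\lambda=\frac n2(1-\epsilon)$, while $\deg(K_Y+E)=1$.
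\end{example}

\begin{example}\label{ex:product}
Let $C'\to C$ be a double cover of an elliptic curve, with ramification divisor $R\ne0$. Let $f\colon X=(C')^{n+1}\to C$ be the sum map. Its critical points are the points of $R^{n+1}$, and they are nondegenerate. The Stein factorization of $f$ is therefore \'etale over $C$, and we may assume the fibers connected.

The canonical divisor $\sum p_i^*R$ is ample, and has multiplicity $n+1$ at each critical point. So for rational $0<c<n+1$ and sufficiently large and divisible $m$, the sheaf $f_*(J^{cm}\cdot\cO_X(mK_f))$ contains an ample line bundle. Yet the base is elliptic.
\end{example}

\begin{example}\label{ex:ball}
Some smooth compact arithmetic quotient of the $(n+1)$-ball maps onto an elliptic curve $C$. This follows from Liu's description of the Albanese varieties of unitary Shimura varieties \cite[Theorem 4.18]{Liu}: take a CM field of degree greater than $2$, and a CM type induced from an imaginary quadratic subfield.

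The commensurator is dense in $PU(n+1,1)$. Hence the translates of the resulting $1$-form span every cotangent space of the ball. By induction on the dimension of the locus where they fail to generate, there are a finite \'etale cover $X$ and finitely many maps $f_i\colon X\to C$ whose differentials generate $\Omega_X$. By Bertini's theorem, a general integral combination $f$ of the $f_i$ has finitely many critical points. Its Stein factorization again has an elliptic base. Hirzebruch proportionality gives
\[
\deg\kappa=K_X^{n+1}=(n+2)^nc_{n+1}(\Omega_X)=(n+2)^n\deg\delta .
\]
So Theorem~\ref{thm:A} fails for every constant less than $(n+2)^n$.
\end{example}

\section{The CM divisor and the discriminant}\label{sec:cm}

In this section the general fiber is of log general type. We say that $f_V$ \emph{has a relative log canonical model} if the algebra $\bigoplus_m f_*\cO_X(mK_f)$, taken over sufficiently divisible $m$, is finitely generated over a large open set $Y_0$. Let $f_c\colon X_c\to Y_0$ be its Proj, and let $K_c$ be the relatively ample $\Q$-divisor class induced by $K_f$. We define
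\[
\kappa=f_{c*}(K_c^{n+1}).
\]
Now suppose that the zero locus of $J$ is finite over the generic point $\eta_P$ of each prime divisor $P\subset V$. We define
\[
\delta=\sum_P\delta_P\overline P,\qquad \delta_P=\sum_{x\mapsto\eta_P}e(J_x)\,[k(x):k(\eta_P)].
\]
Here $x$ runs over the zeros of $J$, and $e(J_x)$ is the Hilbert--Samuel multiplicity in the $(n+1)$-dimensional local ring $\cO_{X,x}$.

\begin{lemma}\label{lem:cm}
The relative log canonical model exists if $(U,D_U)$ is klt. It also exists if $f_V$ is log smooth and has a relative good minimal model over a dense open subset of $V$. In the second case $\delta=0$, and $\kappa$ is big if the variation is maximal.
\end{lemma}

\begin{proof}
For existence, apply \cite{BCHM}, respectively \cite[Theorem 1.1]{HX}, to the pair $(X,D-\epsilon f^*E)$ with $0<\epsilon\ll1$. In the second case this pair is dlt, and all its log canonical centers dominate the base.

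Let $f_V$ be log smooth of maximal variation. By \cite[\S6]{KP}, there is a generically finite surjection $\tau\colon Y'\to Y$ from a smooth projective variety such that the pullback of the generic log canonical model extends to a stable family over $Y'$. The moduli map of this family is generically finite, so its CM divisor $\kappa'$ is big by \cite[Theorem 1.1]{PX}.

Since $f_V$ is log smooth, enlarging $E$ does not change $K_f$ over a large open set. We may therefore assume that over $Y_0$ the map $\tau$ is finite and branched only along the smooth divisor $E$. We may also assume that the stable family is the pullback of $X_c$ away from $E$.

Then $\tau$ is log \'etale over $Y_0$. Consider the normalized pullback of $X_c$ and the stable family, each with the reduced preimage of $E$ included in its boundary. Both are log canonical with relatively ample log canonical divisor, and they agree away from $E$. By uniqueness of log canonical models they coincide. Thus $(\deg\tau)\kappa=\tau_*\kappa'$, which is big.
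\end{proof}

\begin{lemma}\label{lem:asymptotic}
Under the hypotheses of Theorem~\ref{thm:A}, put
\[
\cW_m=f_*\big(J^{(n+1)m}\cdot\cO_X(mK_f-B)\big).
\]
For $m$ sufficiently large and divisible, $\cW_m\neq0$ and
\[
\frac{c_1(\cW_m)}{m\rk\cW_m}=\lambda+(\text{an effective class})+o(1)\quad\text{in }N^1(Y)_{\mathbb R}.
\]
\end{lemma}

\begin{proof}
The sheaves $\cI_m=f_*\cO_X(mK_f-B)$ form a homogeneous ideal in the algebra above. This ideal is nonzero because $K_f$ is big on the generic fiber. It defines a nonzero ideal sheaf $\cI$ on $X_c$, and $\cI_m=Rf_{c*}(\cI\otimes\cO(mK_c))$ for large divisible $m$. Riemann--Roch gives
\[
\rk\cI_m=\frac{m^n}{n!}v+O(m^{n-1}),\qquad c_1(\cI_m)=\frac{m^{n+1}}{(n+1)!}\kappa+O(m^n).
\]
The quotient $\cI_m/\cW_m$ embeds in $f_*\big(\cO_X(mK_f-B)\otimes\cO_X/J^{(n+1)m}\big)$. In codimension one it is therefore supported on $\delta$, and its length at $\eta_P$ is at most
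\[
\frac{((n+1)m)^{n+1}}{(n+1)!}\,\delta_P+O(m^n).
\]
Subtract these lengths from $c_1(\cI_m)$ and divide by $m\rk\cI_m$.
\end{proof}

\section{Modified cotangent bundles and fiber products}\label{sec:prod}

Let $f_V$ be any family of pairs. Choose a log resolution $\pi\colon X'\to X$ of $X$, $B$ and $J$. Write $J\cO_{X'}=\cO_{X'}(-G)$, $f'=f\circ\pi$ and $B'=\pi^{-1}(B)_{\rm red}$.

\begin{lemma}\label{lem:V}
There is a subsheaf $\cV\subseteq\Omega_{X'}(\log B')$ of full rank which fits into an exact sequence of vector bundles
\[
0\to f'^*\Omega_Y(\log E)\xrightarrow{df'}\cV\to\cQ\to0,\qquad \det\cQ\simeq\pi^*\omega_f\otimes\cO_{X'}(-(n+1)G).
\]
\end{lemma}

\begin{proof}
Inside $\Omega_{X'}(\log B')$, put
\[
\cV=f'^*\Omega_Y(\log E)+\cO_{X'}(-G)\cdot\operatorname{im}\big(\pi^*\Omega_X(\log B)\big).
\]
Near $f'^{-1}(E)$ the assertions are clear. Over $U$, use the local presentation of $\Omega_f$ from the introduction. Its generators are $n+e$ forms, each of the shape $dx_j$ or $d\log x_j$.

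Locally on $X'$, one maximal minor $g$ defines $G$ and divides all the other maximal minors. Let $\beta_1,\dots,\beta_e$ be the generators belonging to this minor, and let $\alpha_1,\dots,\alpha_n$ be the others. By Cramer's rule, in $\pi^*\Omega_f$ each $g\beta_i$ is a combination of the $\alpha_j$ whose coefficients are maximal minors up to sign. It is therefore a combination of the $g\alpha_j$.

So $\cV$ is generated by a basis of $\Omega_Y(\log E)$ together with $g\alpha_1,\dots,g\alpha_n$. Since $\cV$ has rank $n+d$, these elements form a basis. By adjunction, $g^{-1}\alpha_1\wedge\dots\wedge\alpha_n$ generates $\pi^*\omega_f$. Hence $\det\cQ=g^{n+1}\pi^*\omega_f$ as sheaves of rational relative $n$-forms.
\end{proof}

Next we apply Viehweg's fiber product trick to $\cV$. From now until the proof of Theorem~\ref{thm:A}, we are in the situation of Theorem~\ref{thm:B}. Put
\[
r=\rk\cW,\qquad \cA=\det\cW,\qquad N=mrn,\qquad\text{so that}\quad \lambda=\tfrac nN\,c_1(\cA).
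\]
We regard $\cA$ as a line bundle on $Y$.

\begin{prop}\label{prop:cover}
After shrinking $Y_0$, there exist a smooth variety $Z$, a surjective projective morphism $h\colon Z\to Y_0$ of relative dimension $N$, an snc divisor $B_Z\supseteq h^{-1}(E)$, and an exact sequence of vector bundles
\begin{equation}\label{eq:seq}
0\to h^*\Omega_Y(\log E)\xrightarrow{dh}\cV_Z\to\cQ_Z\to0
\end{equation}
with the following properties. The sheaf $\cV_Z$ is a subsheaf of full rank of $\Omega_Z(\log B_Z)$. The line bundle $\cL=\det\cQ_Z\otimes h^*\cA^{-1}$ has a nonzero section $\sigma$ vanishing on $B_Z$.
\end{prop}

\begin{proof}
We may assume $\cW$ locally free. Since $D\le B$, Lemma~\ref{lem:V} gives an inclusion
\[
\cW\subseteq f'_*\big((\det\cQ)^m(-B')\big).
\]
Let $M$ be the component of the $mr$-fold fiber product of $X'$ over $Y_0$ which dominates $Y_0$, with projections $p_i$. Antisymmetrization gives $\cA\hookrightarrow\cW^{\otimes r}$, hence $\cA^m\hookrightarrow\cW^{\otimes mr}$. Pull back the $i$-th factor by $p_i$ and multiply. This gives a section $s$ on $M$ of
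\[
\bigotimes_{i=1}^{mr}p_i^*\big((\det\cQ)^m(-B')\big)\otimes\cA^{-m}.
\]
It is nonzero by the K\"unneth formula on the generic fiber.

Normalize $M$ in a field obtained by adjoining an $m$-th root of $s$. Let $Z$ be a resolution on which $B_Z=\bigcup p_i^{-1}(B')$ is snc, and let $\cV_Z$ be the sum of the images of the $p_i^*\cV$ in $\Omega_Z(\log B_Z)$.

The sheaf $\cV_Z$ has rank $d+N$. Locally it is generated by a basis of $\Omega_Y(\log E)$ and by $n$ further elements from each factor. These generators are therefore a basis, and \eqref{eq:seq} holds with $\cQ_Z=\bigoplus p_i^*\cQ$. Finally, the root $\sigma$ is a rational section of $\cL$ whose $m$-th power is regular and vanishes on $B_Z$. The same then holds for $\sigma$.
\end{proof}

\section{Hodge theoretical construction of the Higgs sheaf}\label{sec:higgs}

Write $\cT=T_Y(-\log E)$. The next construction is that of \cite[\S6]{VZ03}, with $\cV_Z$ in place of the logarithmic cotangent bundle.

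\begin{prop}\label{prop:higgs}
There exist a reduced divisor $S\supseteq E$ on $Y$, a polarized variation of Hodge structure on $Y\setminus S$ with Higgs bundle $(\bigoplus_{k=0}^N\cE_k,\theta)$, and a nonzero algebraic map $\iota\colon\cA|_{Y\setminus S}\to\cE_0$, such that the maps
\[
\tau_k=\theta^k\circ\iota\colon\ \cA\otimes\Sym^k\cT|_{Y\setminus S}\longrightarrow\cE_k
\]
have logarithmic growth in codimension one. That is, after shrinking $Y_0$, near each point of $S\cap Y_0$ the divisor $S$ is smooth, with equation $t$, and $\tau_k$ sends local sections of $\cA\otimes\Sym^k\cT$ to sections whose Hodge norm is $O(|\log|t||^p)$ for some $p$.
\end{prop}

\begin{proof}
Choose $S\supseteq E\cup(Y\setminus Y_0)$ so that $h$ is smooth away from $S$. Blow up $Z$ over $S$ so that $B_Z\cup h^{-1}(S)$ is snc, and pull back the data of Proposition~\ref{prop:cover}. Remove a codimension two subset of $Y$ contained in $S$, so that $S$ becomes smooth and
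\[
\Omega_h=\Omega_Z(\log h^{-1}S)/h^*\Omega_Y(\log S)
\]
becomes locally free. Put
\[
\cE_k=R^kh_*\textstyle\bigwedge^{N-k}\Omega_h,\qquad \cG_k=R^kh_*\big(\bigwedge^{N-k}\cQ_Z\otimes\cL^{-1}\big).
\]
Filter the exterior powers of $\Omega_Z(\log h^{-1}S)$ and of $\cV_Z$ by the number of factors coming from the base. The connecting homomorphisms are maps
\[
\theta\colon\cE_k\to\cE_{k+1}\otimes\Omega_Y(\log S),\qquad \theta'\colon\cG_k\to\cG_{k+1}\otimes\Omega_Y(\log E).
\]

On $Y\setminus S$, the pair $(\cE,\theta)$ is the Higgs bundle of $R^Nh_*\Q$. Local sections of $\cE_k$ have logarithmic growth along $S\cap Y_0$. Indeed, on a semistable reduction they give sections of the graded canonical extension \cite{Ste}, to which Schmid's norm estimates \cite{Sch} apply.

Since $\sigma$ vanishes on $B_Z$, multiplication by $\sigma$ defines maps
\[
\textstyle\bigwedge^q\cV_Z\otimes\cL^{-1}\to\Omega_Z^q(\log B_Z)(-B_Z)\subseteq\Omega_Z^q\subseteq\Omega^q_Z(\log h^{-1}S).
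\]
They commute with wedge product by forms from the base, so they respect the filtrations. Hence they induce maps $\cG_k\to\cE_k$ which carry $\theta'$ to $\theta$.

Let $\iota$ be the composition $\cA\to h_*h^*\cA=\cG_0\to\cE_0$. It is nonzero, because $\sigma\ne0$ and $\cV_Z$ has full rank. Iterating $\theta'$ shows that $\tau_k$ extends over $Y_0$ as the composition $\cA\otimes\Sym^k\cT\to\cG_k\to\cE_k$. This gives the growth estimate.
\end{proof}

We use two standard facts. First, Griffiths' curvature formula gives, for a holomorphic section $s$ of a Hodge bundle and a holomorphic vector field $\xi$,
\begin{equation}\label{eq:griffiths}
\partial_\xi\bar\partial_\xi|s|^2\ge|\nabla_\xi s|^2-|\theta_\xi s|^2,
\end{equation}
where $\nabla$ is the Chern connection. In particular, $\log|s|^2$ is plurisubharmonic (psh) if $\theta s=0$.

Second, we have the following \emph{extension principle}. Let $\varphi$ be psh on the complement of $S$ in an open subset of $Y$. Suppose that $\varphi\le O(\log|\log|t||)$ near each point of $S\cap Y_0$. Then $\varphi$ extends to a psh function, and so is locally bounded above. To cross $S\cap Y_0$, apply the maximum principle on transversal discs to $\varphi+\eta\log|t|$ and let $\eta\to0$. What remains has codimension at least two, and is removable by the theorem of Grauert and Remmert.

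Fix smooth metrics on $\cA$, $\cT$ and $\cO_Y(E)$, and let $s_E$ be the section defining $E$.

\begin{prop}\label{prop:bounded}
For all $k$ and all $\epsilon>0$, the function $|s_E|^{2\epsilon}|\tau_k|^2$ is bounded on $Y\setminus S$.
\end{prop}

\begin{proof}
We use descending induction on $k$, starting from $\tau_{N+1}=0$. Work on a small polydisc around an arbitrary point of $Y$, on which $E=\{z_1\cdots z_l=0\}$. Put $\rho=|z_1\cdots z_l|^2$ and $L_j=-\log|z_j|^2\ge1$. Let $\omega_{\log}$ be the $(1,1)$-form of the metric on $\cT$.

Let $s$ be the image under $\tau_k$ of a local section. By the induction hypothesis, $|\theta s|^2\le C\rho^{-\epsilon/2}\omega_{\log}$ as Hermitian forms. Put
\[
\psi=C'+|z|^2-\epsilon\log\rho-\sum_{j\le l}\log L_j .
\]
There is $c>0$, independent of $C'$, such that
\[
e^\psi\,\ddb\psi\ \ge\ c\,e^{C'}\rho^{-\epsilon}\Big(\prod_{j\le l}L_j^{-3}\Big)\omega_{\log}.
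\]
So $e^\psi\,\ddb\psi\ge|\theta s|^2$ for large $C'$. Put $u=|s|^2+e^\psi$. By \eqref{eq:griffiths} and the Cauchy--Schwarz inequality,
\[
\partial_\xi\bar\partial_\xi u\ \ge\ |\nabla_\xi s|^2+e^\psi|\partial_\xi\psi|^2\ \ge\ |\partial_\xi u|^2/u .
\]
Thus $\log u$ is psh away from $S$, and so is $\log(\rho^\epsilon u)$. The function $\rho^\epsilon e^\psi$ is bounded, and $s$ has logarithmic growth in codimension one. By the extension principle, $\rho^\epsilon u$ is locally bounded on the whole polydisc. We conclude by compactness of $Y$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

The kernels of the $\tau_k$ at the generic point of $Y$ define a homogeneous ideal of the symmetric algebra of $\cT$. Let $\cR=\bigoplus_{k=0}^N\cR_k$ be the corresponding torsion-free quotient of $\Sym\cT$ on $Y$. Note that $\cR_0=\cO_Y$.

\begin{lemma}\label{lem:negative}
The class $-c_1(\cR)-(\rk\cR)\,c_1(\cA)$ is pseudo-effective.
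\end{lemma}

\begin{proof}
Over a large open set, $\cA\otimes\cR$ is locally free and is a $\theta$-stable subsheaf of $\cE$. Since $\theta$ is nilpotent, the determinant of this subsheaf is killed by the Higgs field of $\bigwedge^{\rk\cR}\cE$. So for a local frame $e$ of $\det(\cA\otimes\cR)$, the function $\log|e|^2$ is psh away from $S$. It extends across $S$ by Proposition~\ref{prop:higgs} and the extension principle. These functions define a semipositive singular metric on $\det(\cA\otimes\cR)^{-1}$.
\end{proof}

For a movable curve class $\alpha$, Harder--Narasimhan filtrations exist, and reflexive tensor products of semistable sheaves are semistable \cite{GKP}.

\begin{lemma}\label{lem:slopes}
Let $\mu_1,\dots,\mu_d$ be the Harder--Narasimhan slopes of $\Omega_Y(\log E)$ with respect to $\alpha$, repeated according to rank. There are numbers $e_i$ with
\[
c_1(\cA)\cdot\alpha\le\sum_ie_i\mu_i,\qquad 0\le e_i\le\frac N2,\qquad \sum_ie_i\le\frac{dN}{d+1}.
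\]
\end{lemma}

\begin{proof}
Choose a basis $\xi_1,\dots,\xi_d$ of the generic fiber of $\cT$ adapted to its Harder--Narasimhan filtration, with $\xi_i$ belonging to the piece of slope $-\mu_i$. Give $\xi_i$ the weight $\mu_i$. The monomials of weight at most $w$ define a saturated filtration of $\Sym^k\cT$, whose graded piece of weight $w$ is semistable of slope $-w$.

Fix a monomial order which compares first degrees and then weights. Let $\mathcal B$ be the set of monomials which are not combinations of smaller monomials in the generic fiber of $\cR$. Then $\mathcal B$ is closed under division, and it is a basis of that fiber adapted to the induced filtration. A quotient of a semistable sheaf of slope $-w$ has degree at least $-w$ times its rank. Hence $-c_1(\cR)\cdot\alpha$ is at most the total weight of $\mathcal B$.

Let $e_i$ be the average exponent of $\xi_i$ over $\mathcal B$. Lemma~\ref{lem:negative} now gives the first inequality.

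For fixed $i$, divide $\mathcal B$ into strings $b,b\xi_i,\dots,b\xi_i^l$, with $b$ not divisible by $\xi_i$. Since $\deg b+l\le N$,
\[
\sum_{j=0}^lj=\sum_{j=0}^l(l-j)\le\sum_{j=0}^l\big(N-\deg(b\xi_i^j)\big).
\]
Averaging gives $e_i\le N-\sum_je_j$. This implies $2e_i\le N$, and summing over $i$ gives the last inequality.
\end{proof}

We use two theorems of Campana and P\u aun \cite[Theorems 1.3 and 7.11]{CP}. If $K_Y+E$ is pseudo-effective, every torsion-free quotient of $\Omega_Y(\log E)$ has nonnegative degree on movable classes. If a big line bundle embeds in a tensor power of $\Omega_Y(\log E)$, then $K_Y+E$ is big.

\begin{proof}[Proof of Theorem~\ref{thm:B}(3)]
For every movable class $\alpha$, all the $\mu_i$ are nonnegative. By Lemma~\ref{lem:slopes},
\[
c_1(\cA)\cdot\alpha\le\tfrac N2\sum\mu_i=\tfrac N2(K_Y+E)\cdot\alpha.
\]
Multiply by $n/N$ and use the duality between the pseudo-effective and movable cones \cite{BDPP}.
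\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
By Lemma~\ref{lem:negative}, the line bundle $\bigotimes_k\det\cR_k^\vee$ is big. Since $\cR_k^\vee\subseteq\Omega_Y(\log E)^{\otimes k}$, it embeds in a tensor power of $\Omega_Y(\log E)$. Hence $K_Y+E$ is big.

For the volume we use semistability of the cotangent sheaf, as Viehweg and Zuo do in \cite{VZ07}. Take a small rational $\epsilon>0$. Let $H$ be the ample log canonical divisor on the log canonical model of the klt pair $(Y,(1-\epsilon)E)$ \cite{BCHM}. General complete intersection curves on this model lie in the locus where it is isomorphic to $Y$. So $H^{d-1}$ defines a movable class $\alpha$ on $Y$, with
\[
(K_Y+(1-\epsilon)E)\cdot\alpha=H^d .
\]
Since $K_Y+(1-\epsilon_0)E$ is big for some fixed $\epsilon_0>0$, the number $E\cdot\alpha$ stays bounded as $\epsilon\to0$.

The orbifold cotangent sheaf of the model is $H$-semistable by Guenancia--Taji \cite{GT}, and its slope is $H^d/d$. On an adapted cover it contains the pullback of $\Omega_Y(\log E)(-\epsilon E)$. Therefore $\mu_i\le H^d/d+O(\epsilon)$ for all $i$. The Khovanskii--Teissier inequality and Lemma~\ref{lem:slopes} give
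\[
\vol(\lambda)^{1/d}(H^d)^{1-1/d}\le\lambda\cdot\alpha\le\frac n{d+1}H^d+O(\epsilon).
\]
Let $\epsilon\to0$. Then $H^d\to\vol(K_Y+E)$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
Write $\cA\sim_\Q H+F+2\epsilon E$, with $H$ ample, $F$ effective and $\epsilon>0$. Give $H$ a metric with K\"ahler curvature form $\omega$. Choose smooth metrics on $F$ and on the components $E_j$ of $E$, with $|s_{E_j}|<e^{-1}$. Use the product metric $h_0$ on $\cA$, and put
\[
\phi=\log|s_F|^2+2\epsilon\log|s_E|^2-\eta\sum_j\log(-\log|s_{E_j}|^2).
\]
For small $\eta>0$, the curvature of $h_0e^{-\phi}$ away from $E\cup F$ is the restriction of a K\"ahler form $\omega_P\ge\omega/2$ on $V$ of Poincar\'e type along $E$.

Let $\Sigma\subset V$ be the union of $S\cap V$, $F\cap V$ and the zero locus of $\iota$. Let $\gamma$ be a nonconstant holomorphic map from $\C$, or from the punctured disc, to $V$, with image not contained in $\Sigma$. Away from the discrete set $\gamma^{-1}(\Sigma)$, define
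\[
a_k=|\tau_k(\gamma'^{\,k})|^2\,e^{\phi\circ\gamma}.
\]
Here $\tau_k(\gamma'^{\,k})$ is viewed as a section of $\gamma^*(\cA^{-1}\otimes\cE_k)$. By Proposition~\ref{prop:bounded},
\begin{equation}\label{eq:ak}
a_k\le C\,|s_E|^{2\epsilon}\,|\gamma'|_{\omega_{\log}}^{2k}\le C'\,|\gamma'|_{\omega_P}^{2k}.
\end{equation}

We have $a_0\not\equiv0$. Let $k$ be the largest index with $a_k\not\equiv0$. Then $\theta_{\gamma'}$ kills $\tau_k(\gamma'^{\,k})$, so \eqref{eq:griffiths} gives
\begin{equation}\label{eq:curv}
\ddb\log a_k\ge\gamma^*\omega_P .
\end{equation}
By \eqref{eq:ak}, the function $\log a_k$ extends subharmonically across $\gamma^{-1}(\Sigma)$. Then \eqref{eq:curv} holds everywhere in the sense of currents.

If $k=0$, then $a_0$ is bounded. If $k\ge1$, then \eqref{eq:ak} and \eqref{eq:curv} show that the pseudo-metric $a_k^{1/k}|dz|^2$ has curvature bounded above by a negative constant. By the Ahlfors--Schwarz lemma \cite[Lemma 3.2]{Dem}, on every disc it is at most a fixed multiple of the Poincar\'e metric.

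Suppose that the source is $\C$. If $k\ge1$, then $a_k\equiv0$, which is a contradiction. If $k=0$, then $\log a_0$ is subharmonic and bounded above, hence constant. This contradicts \eqref{eq:curv}.

Suppose that the source is the punctured disc. In both cases $|z|^{2k}a_k$ is bounded near $0$, so its logarithm extends subharmonically across $0$. By \eqref{eq:curv}, the form $\gamma^*\omega$ has finite mass near $0$. By Bishop's theorem \cite{Bis}, the closure of the graph of $\gamma$ is analytic, and $\gamma$ extends to a map to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Theorem~\ref{thm:B} to the sheaves $\cW_m$ of Lemma~\ref{lem:asymptotic}, and put $\lambda_m=c_1(\cW_m)/(m\rk\cW_m)$. If $\lambda$ is big, then so is $\lambda_m$ for large divisible $m$, and $\liminf\vol(\lambda_m)\ge\vol(\lambda)$. This gives (1) and (2). Statement (3) follows because the pseudo-effective cone is closed.
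\end{proof}

\end{document}
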